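\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\CO}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\ot}{\otimes}
\newcommand{\vac}{\mathbf 1}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
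\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{On quantum toroidal vertex algebras of nullity $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we quantize the vacuum vertex algebra of the rational $3$-toroidal Lie algebra, the universal central extension of $\g\ot\C[x,y,t^{\pm1}]$. For $\g$ of rank at least $2$, we prove that a flat deformation with the quadratic relation of the deformed double current algebra exists if and only if $\g$ belongs to Deligne's exceptional series. In that case the graded $\Aut(\g)$-equivariant deformations are classified by two parameters.
\end{abstract}
\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra. The toroidal Lie algebra of nullity $N$ is the universal central extension of $\g\ot\C[t_1^{\pm1},\dots,t_N^{\pm1}]$ \cite{Kas,MRY}. For $N=1$ it is quantized by the quantum affine algebra, and for $N=2$ by the quantum toroidal algebra of Ginzburg--Kapranov--Vasserot \cite{GKV}. In type $A_1$ the latter loses part of the center in the classical limit. Chen--Jing--Kong--Tan \cite{CJKT1} repaired this, and realized their algebra by vertex operators. In \cite{CJKT2} they raised the problem of quantizing extended affine Lie algebras in general, and treated nullity $2$. For $N\ge3$, algebras given by generators and relations were proposed in \cite{GJXZ}, but we know of no PBW theorem for them.

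Here we take a vertex representation as the object to be quantized. We work in nullity $3$, with two of the three loop variables degenerated to polynomial variables $x,y$. The vacuum module $V$ of the resulting Lie algebra is a vertex algebra. It is generated by currents $J_{\xi a}$ and central fields $E_\omega,F_a$, where $\xi\in\g$, $a\in\C[x,y]$ and $\omega$ is a $1$-form in $x,y$. We look for flat deformations of $V$ in which
\begin{equation}\label{eq:ope}
\begin{split}
(J_{\xi x})_{(0)}J_{\eta y}={}&J_{[\xi,\eta]xy}+(\xi,\eta)E_{y\,dx}\\
&+\hbar\Big(\alpha\sum_i\no{J_{[\xi,e_i]}J_{[\eta,e^i]}}+\beta\,\no{J_\xi J_\eta}\Big),
\end{split}
\end{equation}
where $\{e_i\}$ and $\{e^i\}$ are dual bases of $\g$. The $\alpha$-term is the normally ordered form of the quadratic term in the deformed double current algebra \cite{GY}, a rational degeneration of the quantum toroidal algebra.

Relations of this kind have been studied in physics. Costello--Li \cite{CL} and Costello \cite{Co} showed how anomalies of holomorphic gauge theories can be cancelled by additional fields, which correspond to $E$ and $F$. Costello--Paquette \cite{CP} found the $\alpha$-term for a variant of $V$ with a second family of currents. They observed that associativity to first order requires $\mathrm{tr}(\ad\xi)^4$ to be a multiple of $(\xi,\xi)^2$. Fern\'andez--Paquette \cite{FP} derived formulas to all orders for that variant from associativity constraints. Finitely generated vertex algebras with similar generators were constructed in \cite{BMPR}. As far as we know, it has not been proved that a vertex algebra satisfying \eqref{eq:ope} with $\alpha\ne0$ exists and has the size of $V$.

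Our main result, Theorem \ref{thm:main}, settles this question for $\g$ of rank at least $2$. Such a deformation exists exactly for the types
\begin{equation}\label{eq:series}
A_2,\quad G_2,\quad D_4,\quad F_4,\quad E_6,\quad E_7,\quad E_8,
\end{equation}
which together with $A_1$ form Deligne's exceptional series \cite{De}. For these types there is exactly one deformation for each level and each pair $(\alpha,\beta)$.

In Section 2 we define $V$ and state the theorem. In Section 3 we bound the cohomology of the Lie algebra of non-negative modes up to degree $3$ (see Theorem \ref{thm:coh}). This is the main step. Earlier computations in degree at most $2$ for current algebras are in \cite{BDMN,Zu}. In Section 4 we deduce existence and uniqueness. As in Braverman--Gaitsgory \cite{BG}, the higher obstructions vanish because of their degree. In Section 5 we exclude the remaining types, by a version of the argument of \cite{CP}.

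In what follows $\g$ has rank at least $2$, Killing form $(\cdot,\cdot)$, Cartan subalgebra $\h$ and highest root $\theta$, and $G=\Aut(\g)$ is its full automorphism group. We write $\xi a$ for $\xi\ot a$. For vertex algebras and Lie conformal algebras we follow \cite{Kac}, and we denote the vacuum by $\vac$.

\section{Toroidal vertex algebra of nullity $3$}

In this section we define the vertex algebra $V$ and its quantizations.

For a commutative algebra $A$ put $K(A)=\Omega^1_A/dA$. Let $\ft(A)=(\g\ot A)\oplus K(A)$, where $K(A)$ is central and
\[
[\xi a,\eta b]=[\xi,\eta]ab+(\xi,\eta)\overline{b\,da}.
\]
By \cite{Kas} this is the universal central extension of $\g\ot A$, so $H_1(\ft(A))=H_2(\ft(A))=0$. The map $a\wedge b\mapsto\overline{b\,da}$ identifies $K(A)$ with the quotient of $\wedge^2A$ by the elements $ab\wedge c+bc\wedge a+ca\wedge b$.

From now on
\begin{gather*}
\CO=\C[x,y],\qquad A=\CO[t],\qquad \Omega=\Omega^1_A,\qquad K=K(A),\\
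L=\g\ot A,\qquad \ft=\ft(A),\qquad \hat\ft=\ft(\CO[t^{\pm1}]).
\end{gather*}
Put $\mathbf k=\overline{t^{-1}dt}$ and fix $\ell\in\C$. Let $\C_\ell$ be the module on which $\ft$ acts by $0$ and $\mathbf k$ by $\ell$, and set
\[
V=U(\hat\ft)\ot_{U(\ft\oplus\C\mathbf k)}\C_\ell .
\]
For $a\in\CO$ and $\omega\in\Omega^1_\CO$, let $J_{\xi a}$, $E_\omega$, $F_a$ be the fields whose $n$-th modes are $\xi at^n$, $\overline{t^n\omega}$, $\overline{at^ndt}$. They span over $\C[\partial]$ a Lie conformal algebra $\T$, in which $E_\omega$ and $F_a$ are central and
\begin{equation}\label{eq:lca}
\partial F_a=E_{da},\qquad
[J_{\xi a}\,{}_\lambda\, J_{\eta b}]=J_{[\xi,\eta]ab}+(\xi,\eta)(E_{b\,da}+\lambda F_{ab}).
\end{equation}
Thus $V$ is the enveloping vertex algebra of $\T$ modulo $F_1=\ell\vac$ (cf.\ \cite{BBS}). The quotient $\bar\T=\T/\C F_1$ is a free $\C[\partial]$-module on
\[
(\g\ot\CO)\oplus(\Omega^1_\CO/d\CO)\oplus(\CO/\C),
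\]
and its Lie algebra of non-negative modes is $\ft$.

We use two gradings. The variables $x,y$ have \emph{degree} $1$ and \emph{weight} $0$, while $t$ has degree $0$ and weight $-1$. So $J$ and $E$ have weight $1$, and $F$ has weight $0$. The component $V_{d,w}$ of degree $d$ and weight $w$ is finite dimensional, and it vanishes unless $d,w\ge0$. The degree $0$ part of $V$ is the universal affine vertex algebra of $\g$.

\begin{de}\label{de:quant}
A \emph{quantization} of $V$ is a bigraded vertex algebra $V_\hbar$ over $\C[\hbar]$ with an action of $G$, together with a bigraded equivariant isomorphism $V_\hbar/\hbar V_\hbar\cong V$. Here $\hbar$ is invariant, of degree $2$ and weight $-1$. We require that $V_\hbar$ be free as a bigraded $\C[\hbar]$-module and that $G$ act algebraically on each component. Isomorphisms of quantizations preserve all these data. Replacing $\C[\hbar]$ by $\C[\hbar]/(\hbar^n)$, we obtain the notion of a quantization \emph{modulo $\hbar^n$}.
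\end{de}

Homogeneous elements of $V$ of degree $0$ or $1$ have unique homogeneous lifts, which we denote by the same symbols. A quantization has \emph{type} $(\alpha,\beta)$ if \eqref{eq:ope} holds for some homogeneous $G$-equivariant lifts of $J_{\xi xy}$ and $E_{y\,dx}$.

\begin{thm}\label{thm:main}
Let $\g$ be simple of rank at least $2$, and let $\ell\in\C$.
\begin{enumerate}
\item Suppose that $\g$ is in the list \eqref{eq:series}. Then every quantization of $V$ has a unique type. For every $(\alpha,\beta)\in\C^2$ there is a quantization of type $(\alpha,\beta)$, and it is unique up to isomorphism.
\item For all other $\g$ there is no quantization of type $(\alpha,\beta)$ with $\alpha\ne0$, even modulo $\hbar^2$.
\end{enumerate}
\end{thm}

By the graded Nakayama lemma, the ordered monomials in lifts of the generators and their derivatives form a $\C[\hbar]$-basis of $V_\hbar$. The specialization $\hbar=1$ preserves the grading by $w+d/2$. Hence we obtain:

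\begin{coro}
For $\g$ in \eqref{eq:series} and any $\ell,\alpha,\beta$, there is a $\frac12\Z$-graded vertex algebra satisfying \eqref{eq:ope} with $\hbar=1$, which is freely generated by
\begin{itemize}
\item $(m+1)\dim\g$ fields in $w+d/2=1+m/2$, for each $m\ge0$;
\item $m+1$ fields in $w+d/2=2+m/2$, for each $m\ge0$;
\item $m+1$ fields in $w+d/2=m/2$, for each $m\ge1$.
\end{itemize}
\end{coro}

\section{Cohomology of $\ft$}

In this section and the next, $\g$ is in the list \eqref{eq:series}.

Let $S$ be a commutative algebra and $p_1,\dots,p_k:A\to S$ homomorphisms, which we view as $S$-points of $\C^3$. For $\g$-modules $W_1,\dots,W_k$, we write $W_1(p_1)\ot\dots\ot W_k(p_k)$ for the $\ft$-module $W_1\ot\dots\ot W_k\ot S$ on which $K$ acts by $0$ and $\xi a$ acts by $\sum_i\xi^{(i)}\ot a(p_i)$. In the universal case $S=R:=A^{\ot k}$ we abbreviate $a(p_i)$ to $a_i$. The same formula makes $\g^{\ot k}\ot Q$ a $\ft$-module for every $R$-module $Q$. A subscript $d,w$ on a cohomology group refers to homogeneous cochains of degree $d$ and weight $w$.

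\begin{thm}\label{thm:coh}
\begin{enumerate}
\item For every $A$-module $Q$ we have $H^q(\ft,\g\ot Q)^G=0$ for $q=2,3$.
\item For $q\le4$, the space $H_q(\ft)_G$ is concentrated in degree $0$.
\item Let $k\ge2$. Let $Q$ be a bigraded $R$-module which lies in non-negative degrees and is free over $\CO^{\ot k}$. Then
\[
H^q(\ft,\g^{\ot k}\ot Q)^G_{d,w}=0\qquad(q\le3,\ d\le-4).
\]
For $k=2$ there is a natural exact sequence
\begin{equation}\label{eq:H2}
\Ext^2_R(A,Q)\to H^2(\ft,\g^{\ot2}\ot Q)^G\to\Hom_R(\Omega\boxtimes\Omega,Q).
\end{equation}
\end{enumerate}
\end{thm}

We prove this through four lemmas. The first is where the hypothesis on $\g$ enters.

\begin{lem}\label{lem:inv}
For $q\le4$ the space $\mathrm{Lie}(q)$ of multilinear Lie words embeds in $\Hom_G(\g^{\ot q},\g)$. Modulo its image, the following maps are linearly independent:
\begin{itemize}
\item for $q=3$, the three maps $(\xi_i,\xi_j)\xi_k$;
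\item for $q=4$, the six maps $(\xi_i,\xi_j)[\xi_k,\xi_l]$ and the four maps $([\xi_i,\xi_j],\xi_k)\xi_l$.
\end{itemize}
For $q\le3$, the Lie words and these maps span $\Hom_G(\g^{\ot q},\g)$.
\end{lem}

\begin{proof}
For $q\le3$ the $S_q$-module $\mathrm{Lie}(q)$ is irreducible. The module $\mathrm{Lie}(4)$ is the sum of two non-isomorphic irreducibles, generated by $[[\xi_1,\xi_2],[\xi_3,\xi_4]]$ and by the polarization of $(\ad\xi)^3\eta$. None of these vanishes on $\g$, which gives the embedding.

Pair the output with a new variable $\xi_0$. Each listed map becomes a product of some $(\xi_i,\xi_j)$ with the Killing form or the Cartan $3$-form in the other variables. Choose a root $\mu$ and $h\in\h$ with $\mu(h)=0\ne(h,h)$. Put $\xi_i=\xi_j=h$ and take the other variables in the $\mathfrak{sl}_2$ of $\mu$. All Lie words vanish, and exactly one of the products survives. This proves independence.

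By \cite{De}, the $G$-module $\g\ot\g$ is the sum of five non-isomorphic irreducibles, one of which is $\g$. So $\Hom_G(\g^{\ot q},\g)$ has dimension $1,1,5$ for $q=1,2,3$, and the last claim follows.
\end{proof}

\begin{lem}\label{lem:adj}
For every $A$-module $Q$, the groups $H^q(L,\g\ot Q)^G$ for $q=0,1,2,3$ are
\[
0,\qquad \Der(A,Q),\qquad 0,\qquad \Hom(K,\Der(A,Q)).
\]
The last identification is the cup product with the $2$-cocycle defining $\ft$.
\end{lem}

\begin{proof}
We compute with $G$-invariant cochains. Those built from Lie words form a subcomplex. By Lemma \ref{lem:inv}, for $q\le4$ it is the Harrison complex of $A$ with coefficients in $Q$ \cite[\S13.1]{LV}. As $A$ is a polynomial ring, Harrison cohomology is $\Der(A,Q)$ for $q=1$ and vanishes for $q\ge2$ \cite{Qu}.

For $q\le2$ there are no other invariant cochains. An invariant $3$-cochain is uniquely the sum of a cochain of Lie type and a cochain
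\[
c_T(\xi a,\eta b,\zeta c)=\sum_{\rm cyclic}(\xi,\eta)\zeta\ot T(a,b,c),\qquad T(a,b,c)=-T(b,a,c).
\]
The differential of $c_T$ at $(\xi_1a,\xi_2b,\xi_3c,\xi_4e)$ is a combination of the ten maps of Lemma \ref{lem:inv}. Up to sign, the coefficients of $(\xi_1,\xi_2)[\xi_3,\xi_4]$ and $([\xi_1,\xi_2],\xi_3)\xi_4$ are
\begin{gather*}
T(a,b,ce)-cT(a,b,e)-eT(a,b,c),\\
T(ab,c,e)+T(bc,a,e)+T(ca,b,e),
\end{gather*}
and the other coefficients are obtained by permuting the arguments. So the sum is a cocycle exactly when its Lie part is a cocycle and $T(a,b,\cdot)=\gamma(\overline{b\,da})$ for a linear map $\gamma:K\to\Der(A,Q)$.
\end{proof}

The next lemma deals with several points. For $W_1=\dots=W_k=\g$ and $M=\g(p_1)\ot\dots\ot\g(p_k)$, the cap product with the $k$ cocycles $\xi a\mapsto\xi\ot da(p_i)$ is a map
\[
\psi:H_k(L,M)\to p_1^*\Omega\ot_S\dots\ot_Sp_k^*\Omega .
\]
Explicitly, it sends $\xi_1b_1\wedge\dots\wedge\xi_kb_k\ot\eta_1\ot\dots\ot\eta_k$ to
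\[
\sum_{\tau\in S_k}\mathrm{sgn}(\tau)\bigotimes_i(\xi_{\tau i},\eta_i)\,db_{\tau i}(p_i).
\]

\begin{lem}\label{lem:points}
Let $M=W_1(p_1)\ot\dots\ot W_k(p_k)$, where $W_i$ is finite dimensional and irreducible of highest weight $\lambda_i$. Let $s\le k$. Suppose that for some linear form $f$ in $x,y,t$, the difference $f(p_i)-f(p_j)$ is invertible in $S$ whenever $i\le s$ and $j\ne i$.
\begin{enumerate}
\item If $2q<\sum_{i\le s}\lambda_i(\theta^\vee)$, then $H_q(L,M)=H_q(\ft,M)=0$. In particular, this holds for $q<s$ if all $W_i=\g$.
\item If $s=k$ and all $W_i=\g$, then $H_k(\ft,M)=H_k(L,M)$ and $\psi$ is bijective.
\item If in addition $S=\C$, then $H_{k+1}(\ft,M)\to H_{k+1}(L,M)$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
We work over $S$, with $A_S=A\ot S$ and $L_S=\g\ot A_S$. To pass from $L$ to $\ft$ we use the Hochschild--Serre spectral sequence
\begin{equation}\label{eq:center}
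E^2_{i,m}=H_i(L,M)\ot\wedge^mK\ \Longrightarrow\ H_{i+m}(\ft,M).
\end{equation}

(1) Put $g=\prod_{i=1}^k(f-f(p_i))$ and $\fj=\g\ot gA_S$. This ideal acts trivially on $M$, and $L_S/\fj$ is free over $S$. The ring $S[f]/(g)$ contains orthogonal idempotents $\epsilon_1,\dots,\epsilon_s$ with $\epsilon_i(p_j)=\delta_{ij}$. Let $\fs\subset L_S/\fj$ be the semisimple complex Lie algebra spanned by $\g$ and the $\g\epsilon_i$.

Consider $N=\wedge^i(L_S/\fj)\ot_SH_m(\fj)$. The root vectors of $\fs$ lift to elements of $L_S$ that act nilpotently on its exterior powers. Hence $N$ is a sum of finite dimensional $\fs$-modules. As $\fs$ acts trivially on $H_i(L_S/\fj,H_m(\fj)\ot_SM)$, this group is a subquotient of $(N\ot_SM)^{\fs}$.

The eigenvalues of $\theta^\vee\in\g$ on $N$ are at most $2(i+m)$ in absolute value. On every irreducible $\fs$-submodule of $M$ it has an eigenvalue at least $\sum_{i\le s}\lambda_i(\theta^\vee)$. So these invariants vanish for $i+m\le q$, and (1) follows from the Hochschild--Serre spectral sequence of $\fj$.

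(2) Now let $I\subset A_S$ be the ideal of the $k$ points and $\fj=\g\ot I$. Then $L_S/\fj=\g^{\oplus k}\ot S$ and $I/I^2=\bigoplus_ip_i^*\Omega$. By the same estimate,
\[
H_k(L,M)=(H_k(\fj)\ot_SM)_{\g^{\oplus k}} .
\]
This space is determined by the vectors in $H_k(\fj)$ of weight $k\theta$ for the diagonal $\g$, all of which are highest weight vectors for $\g^{\oplus k}$. They form a quotient of $\wedge^k(e_\theta\ot I)$.

Write $\theta=\mu+\nu$ with positive roots $\mu,\nu$. The boundary of $e_\mu a\wedge e_\nu b\wedge e_\theta b_2\wedge\dots\wedge e_\theta b_k$ is a nonzero multiple of $e_\theta ab\wedge e_\theta b_2\wedge\dots\wedge e_\theta b_k$. So the natural map $H_k(\fj)\to\wedge^k(\g\ot I/I^2)$ is bijective on vectors of weight $k\theta$. The multiplicity space of $\g^{\boxtimes k}$ in the target is $\bigotimes_ip_i^*\Omega$, which proves (2).

(3) By \eqref{eq:center} it suffices to show that $d^2:H_{k+2}(L,M)\to H_k(L,M)\ot K$ is onto. Choose orthogonal $h,h'\in\h$ with $(h,h)=(h',h')=1$. The chain
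\[
h'a\wedge h'b\wedge hb_1\wedge\dots\wedge hb_k\ot h^{\ot k}
\]
is a cycle for $L$. Its image under $(\psi\ot1)d^2$ is
\[
\pm\sum_\tau\mathrm{sgn}(\tau)\bigotimes_idb_{\tau i}(p_i)\ot\overline{b\,da},
\]
because $\psi$ kills the terms that still contain $h'$. These elements span the target.
\end{proof}

\begin{lem}\label{lem:two}
For distinct $p,p'\in\C^3$ we have $H_3(\ft,\g(p)\ot\g(p'))_G=0$.
\end{lem}

\begin{proof}
Call an inverse system \emph{pro-zero} if each term receives the zero map from some later term. We consider two cases:
\begin{itemize}
\item $r=1$ and $M=W(p)$, with $W$ irreducible and nontrivial;
\item $r=2$ and $M=\g(p)\ot\g(p')$.
\end{itemize}
Let $I\subset A$ be the ideal of the $r$ points, and put $\fj_n=\g\ot I^n$.

\emph{Step 1.} Assume that $\ft$ is finitely presented if $r=2$. We claim that for $q\le r+1$ the maps
\begin{equation}\label{eq:pro}
H_q(L,M)\to H_q(L/\fj_n,M)
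\end{equation}
have pro-zero kernels and cokernels.

The kernel of $\wedge^\bullet L\ot M\to\wedge^\bullet(L/\fj_n)\ot M$ has a Koszul resolution by the complexes $\wedge^{\bullet-m}L\ot\Sym^m\fj_n\ot M$ with $m\ge1$. So its $q$-th homology is built from subquotients of the groups $H_{q+1-2m}(L,\Sym^m\fj_n\ot M)$. We must therefore show that the following systems are pro-zero:
\[
H_i(L,\fj_n\ot M)\quad(i\le r),\qquad H_0(L,\fj_n\ot\fj_n\ot M)\quad(r=2).
\]

The complex $D=\wedge^\bullet L\ot L\ot M$ consists of free $A$-modules, with $A$ acting on the middle factor. By Lemma \ref{lem:points}(1), the modules $H_i(D)$ with $i\le r$ are supported on the zeros of $I$. We show that they are killed by a power of $I$. For $i\le1$ they are finitely generated, because $L$ is. For $i=r=2$ we use the exact sequence
\[
H_2(\ft,L\ot M)\to H_2(D)\to H_0(D)\ot K,
\]
whose first term is finitely generated and also supported on the zeros of $I$.

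Thus each such $H_i(D)$ has a finite filtration whose quotients are vector spaces over the residue fields of the $r$ points. For such a field $\kappa$, the systems $\Tor^A_j(\kappa,I^n)$ are pro-zero by the Artin--Rees lemma. Hence $H_i(L,\fj_n\ot M)=H_i(D\ot_AI^n)$ is pro-zero for $i\le r$.

Finally let $r=2$. The $A\ot A$-module $H_0(L,L\ot L\ot M)$ is finitely generated, and by Lemma \ref{lem:points}(1) it is supported on $\{(p,p'),(p',p)\}$. So its tensor products with $I^n\ot I^n$ form a pro-zero system. The claim follows.

\emph{Step 2.} We show that $\ft$ is finitely presented. Grade $\ft$ by total degree in $x,y,t$, so that $\ft=\g\ltimes\ft_+$ and $H_1(\ft_+)=\g\ot\C^3$. It suffices to show that $H_2(\ft_+)$ is finite dimensional. Its $\h$-weights are sums of at most two roots, so it has finitely many isotypic components. The multiplicity space of $W^*$ is $H_2(\ft,W(0))$, which vanishes for trivial $W$.

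For nontrivial $W$ this space embeds in $H_2(L,W(0))$. Indeed, for $W=\g$ this is Lemma \ref{lem:points}(3), and otherwise $H_0(L,W(0))=H_1(L,W(0))=0$. By Step 1 with $r=1$, the space $H_2(L,W(0))$ is finite dimensional.

\emph{Step 3.} Let $r=2$. By Lemma \ref{lem:points}(3), $H_3(\ft,M)$ embeds in $H_3(L,M)$. The Lie algebra $L/\fj_n$ is a product of two factors, one for each point. The K\"unneth formula, together with \eqref{eq:pro} for $r=1$ and $r=2$, gives
\[
H_3(L,M)\cong\bigoplus_{i=1,2}H_i(L,\g(p))\ot H_{3-i}(L,\g(p')).
\]
The group $G$ acts trivially on the factors $H_1$ by Lemma \ref{lem:points}(2). The factors $H_2$ have no coinvariants by Lemma \ref{lem:adj}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:coh}.}
(1) We use the Hochschild--Serre spectral sequence with
\[
E_2^{i,m}=\Hom(\wedge^mK,H^i(L,\g\ot Q)^G).
\]
By Lemma \ref{lem:adj}, the terms with $i=0,2$ vanish and $d_2:E_2^{1,1}\to E_2^{3,0}$ is bijective. Moreover, $d_2:E_2^{1,2}\to E_2^{3,1}$ is, up to sign, the inclusion
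\[
\Hom(\wedge^2K,\Der(A,Q))\subset\Hom(K\ot K,\Der(A,Q)).
\]
So nothing survives in total degree $2$ or $3$.

(2) Let $q\in\{2,3\}$. Let $c$ be an invariant scalar $(q+1)$-cocycle, homogeneous of nonzero total degree in $x,y,t$. It defines a $q$-cocycle $c^\flat$ with values in $\ft^*$. The cup product of $c^\flat$ with the Euler derivation, an element of $Z^1(\ft,\ft)$, is a nonzero multiple of $c$. So it suffices to show that $c^\flat$ is a coboundary. Consider the exact sequence
\[
H^q(\ft,L^*)^G\to H^q(\ft,\ft^*)^G\to\Hom(K,H^q(\ft)^G).
\]
The first term vanishes by (1), since $L^*=\g\ot A^*$. For $q=2$ the last term vanishes too. This proves that restriction to $\g$ is injective on $H^3(\ft)^G$.

Let $q=3$. We have $H^\bullet(\ft)=H^\bullet(\g)\ot H^\bullet(\ft_+)^\g$, and hence $H^4(\ft)=H^4(\ft_+)^\g$. So we may assume that $c$ vanishes whenever an argument lies in $\g$. Then the image of $c^\flat$ in the last term is zero, as required.

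(3) Put $H_j=H_j(\ft,\g^{\ot k}\ot R)_G$. The chain complex consists of free $R$-modules, so there is a spectral sequence
\begin{equation}\label{eq:ext}
\Ext^i_R(H_j,Q)\ \Longrightarrow\ H^{i+j}(\ft,\g^{\ot k}\ot Q)^G,
\end{equation}
compatible with the gradings.

Say that an $R$-module $N$ has \emph{codimension $c$} if it vanishes outside the preimage of a closed subset of $(\C^2)^k=\mathrm{Spec}\,\CO^{\ot k}$ of codimension at least $c$. Since $Q$ is free over $\CO^{\ot k}$, its local cohomology along such a subset vanishes below degree $c$. Hence
\begin{equation}\label{eq:depth}
\Ext^i_R(N,Q)=0\qquad(i<c).
\end{equation}
In particular, a map whose kernel and cokernel have codimension $c$ induces isomorphisms on $\Ext^i_R(-,Q)$ for $i\le c-2$.

Consider a point of $(\C^2)^k$, and let $s$ be the number of its $k$ components that differ from all the others. Near this point Lemma \ref{lem:points} applies, with $f$ a generic linear form in $x,y$. We have $s=k$ outside codimension $2$, and $s\ge k-2$ outside codimension $4$.

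\emph{The case $k\ge4$.} The modules $H_0,H_1$ have codimension $4$, and $H_2,H_3$ have codimension $2$. By \eqref{eq:depth}, all terms of \eqref{eq:ext} with $i+j\le3$ vanish.

\emph{The case $k=2$.} A direct computation gives $H_0=R/(a_1-a_2\mid a\in A)=A$.

Next we show that $H_1=0$. Let $Q'$ be an injective $R$-module, and identify $\g^{\ot2}$ with $\End\g$. By Lemma \ref{lem:inv}, an invariant $1$-cochain with values in $\End\g\ot Q'$ has the form
\[
\xi a\mapsto\ad\xi\ot\phi(a),\qquad \omega\mapsto\mathrm{id}\ot\nu(\omega)\quad(\omega\in K).
\]
The tensors $\ad\xi\ad\eta$, $\ad\eta\ad\xi$ and $(\xi,\eta)\mathrm{id}$ are independent. So the cocycle identity forces $\nu=0$ and $\phi(ab)=a_1\phi(b)+b_2\phi(a)$. Since $\Ext^1_R(A,Q')=0$, we get $\phi(a)=(a_1-a_2)m$ for some $m\in Q'$, and the cocycle is a coboundary. Thus $\Hom_R(H_1,Q')=0$ for every injective $Q'$, and $H_1=0$.

The map $\psi:H_2\to\Omega\boxtimes\Omega$ is onto, as one sees from the cycles $ha\wedge h'b\ot h\ot h'$ with $h,h'\in\h$ orthonormal. Its kernel has codimension $2$ by Lemma \ref{lem:points}(2). As $\Omega\boxtimes\Omega$ is free, we obtain
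\[
\Hom_R(H_2,Q)=\Hom_R(\Omega\boxtimes\Omega,Q),\qquad \Ext^1_R(H_2,Q)=0 .
\]
Where $x_1-x_2$ or $y_1-y_2$ is invertible, an affine change of coordinates moves $p_1,p_2$ to constant points. So $H_3$ has codimension $2$ by Lemma \ref{lem:two}, and $\Hom_R(H_3,Q)=0$.

This gives \eqref{eq:H2}. It also shows that for $i+j\le3$ only $\Ext^i_R(A,Q)$ and $\Hom_R(\Omega\boxtimes\Omega,Q)$ contribute to \eqref{eq:ext}. Both lie in degrees $\ge-2$. For the first, use the Koszul complex of $x_1-x_2$, $y_1-y_2$, $t_1-t_2$.

\emph{The case $k=3$.} The module $H_0$ has codimension $4$ and $H_2$ has codimension $2$, so they do not contribute for $i+j\le3$. By Lemma \ref{lem:points}(2),
\[
\Hom_R(H_3,Q)=\Hom_R(\Omega^{\boxtimes3},Q),
\]
and this lies in degrees $\ge-3$.

It remains to treat $H_1$. Contracting two factors by the Killing form and applying $\psi$ to the third, we get a map
\[
H_1\to H_1':=\bigoplus_{m=1}^3p_m^*\Omega\ot_RR/I_m,
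\]
where $I_m$ is the ideal of the diagonal in the other two factors. We claim that it is bijective near any point with $s\ge1$.

Suppose that the third component differs from the other two, and let $\fj$ be as in the proof of Lemma \ref{lem:points}(1). Since $H_0$ vanishes here, we may replace $\ft$ by $L$. First homology is unchanged if we further replace $L_S$ by $L_S/[\fj,\fj]$. This is the product of a Lie algebra acting on the first two factors and one acting on the third. The third factor has no coinvariants, so the K\"unneth formula identifies $H_1$ with $R/I_3\ot_Rp_3^*\Omega$. This proves the claim.

Thus the kernel and cokernel of $H_1\to H_1'$ have codimension $4$, and $\Ext^i_R(H_1,Q)=\Ext^i_R(H_1',Q)$ for $i\le2$. By the Koszul complex these groups lie in degrees $\ge-3$. \qed

\section{Quantization of $V$}

In this section we prove Theorem \ref{thm:main}(1).

We first recall some facts from \cite{BKV,DK2}. For a $\bar\T$-module $M$, let $C^q(M)$ be the space of skew-symmetric sesquilinear maps
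\[
\bar\T^{\ot q}\to M[\lambda_1,\dots,\lambda_q]/(\partial+\lambda_1+\dots+\lambda_q).
\]
Because $\bar\T$ is free over $\C[\partial]$, the complex $C^\bullet(M)$ is an exact functor of $M$. It equals $\tilde C^\bullet/\partial\tilde C^\bullet$, where $\tilde C^\bullet$ is the complex of continuous cochains of $\ft$ with values in $M$. A cochain $\tilde c$ corresponds to the series
\[
\sum\tilde c\big((u_1)_{(m_1)},\dots,(u_q)_{(m_q)}\big)\prod_i\frac{\lambda_i^{m_i}}{m_i!}.
\]
The operator $\partial$ is injective on $\tilde C^q$ for $q\ge1$.

We use only $G$-invariant homogeneous cochains of negative degree, graded as cochains of $\ft$, and we denote the resulting cohomology of $C^\bullet(M)$ by $\mathcal H^q(M)_{d,w}$. Since $\ft$ has weights $\le0$ and $V$ has weights $\ge0$, homogeneous cochains with values in $V$ are automatically continuous.

Let $Z\subset V$ be the subalgebra generated by the fields $E$ and $F$. Let $V_{\le k}$ be spanned by $Z$ and its products with at most $k$ modes of currents. This is a filtration by $\bar\T$-submodules, with quotients
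\[
M_k=Z\ot\Sym^k\big(\g\ot\CO[t^{\pm1}]/\CO[t]\big).
\]
For $k\ge1$ the module $M_k$ is a direct summand of $\g^{\ot k}\ot Q_k$, where
\[
Q_k=Z\ot(\CO[t^{\pm1}]/\CO[t])^{\ot k}.
\]
The module $Q_k$ satisfies the hypotheses of Theorem \ref{thm:coh}. It has weights $\ge k$, so cochains of weight $w$ take values in $V_{\le w}$.

Let $c\in C^2(V)_{-2,2}$. Its value at $(J_{\xi x},J_{\eta y})$ and $\lambda_1=0$ lies in $V_{0,2}$. By Lemma \ref{lem:inv}, the image of this value in $\Sym^2\g\subset M_2$ is uniquely of the form
\begin{equation}\label{eq:symbol}
\alpha\sum_i[\xi,e_i][\eta,e^i]+\beta\,\xi\eta+\gamma\,(\xi,\eta)\sum_ie_ie^i .
\end{equation}
If $c$ is the coboundary of $b$, this value is $\pm b(J_{[\xi,\eta]xy}+(\xi,\eta)E_{y\,dx})$, because $b$ kills elements of degree $1$. Then $\alpha=\beta=0$, since $\Hom_G(\g,\Sym^2\g)=0$.

\begin{lem}\label{lem:lca}
\begin{enumerate}
\item $\mathcal H^2(V)_{d,w}=\mathcal H^3(V)_{d,w}=0$ for $d\le-4$.
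\item The map $c\mapsto(\alpha,\beta)$ is an isomorphism $\mathcal H^2(V)_{-2,2}\to\C^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $q\in\{2,3\}$ and $d<0$. We claim that $\mathcal H^q(M_k)_{d,w}$ is a quotient of $H^q(\ft,M_k)^G_{d,w}$. By the long exact sequence, it suffices to show that $\partial$ is injective on $H^{q+1}(\ft,M_k)^G$ in degree $d$.

For $k=0$ this group vanishes by Theorem \ref{thm:coh}(2). For $k\ge1$, multiplication by $t_1$ acts on the cochain complex of $\g^{\ot k}\ot Q_k$. It is nilpotent on each homogeneous cochain, and $[\partial,t_1]=-1$. Suppose that $v$ is a class with $\partial v=0$ and $t_1^mv=0$ for some $m\ge1$. Then $0=\partial t_1^mv=-mt_1^{m-1}v$, and so $v=0$ by induction. This proves the claim.

Now (1) follows from Theorem \ref{thm:coh} and the filtration.

In degree $-2$ and weight $2$, only $M_2$ contributes to $\mathcal H^2(V)$. We apply \eqref{eq:H2}, noting that $(Q_2)_{0,2}=\C t_1^{-1}t_2^{-1}$. The first term has dimension at most $1$, by the Koszul complex. The last term is the tensor square of $\C\partial_x\oplus\C\partial_y$. The transposition of the two factors of $\g^{\ot2}\ot Q_2$ acts on it as minus the flip, so only $\partial_x\wedge\partial_y$ contributes to $M_2$. Hence $\dim\mathcal H^2(V)_{-2,2}\le2$.

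It remains to show that every $(\alpha,\beta)$ occurs. For $a,b\in\CO$ put
\[
\Gamma(a,b)=\frac{a(x_1,y_1)-a(x_2,y_1)}{x_1-x_2}\cdot\frac{b(x_2,y_1)-b(x_2,y_2)}{y_1-y_2}.
\]
This is a cup product of two derivations, and hence a Hochschild $2$-cocycle of $\CO$ with values in $\CO^{\ot2}$. So
\[
c_1(\xi a,\eta b)=\ad\xi\ad\eta\ot\Gamma(a,b)-\ad\eta\ad\xi\ot\Gamma(b,a)
\]
is a $2$-cocycle of $\g\ot\CO$ with values in $\End\g\ot\CO^{\ot2}=(\g\ot\CO)^{\ot2}$. Another one is
\[
c_2(u,v)=\partial_xu\ot\partial_yv-\partial_xv\ot\partial_yu .
\]
Pull these back to $\ft$ by setting $t=0$, multiply them by $t_1^{-1}t_2^{-1}$, and project to $M_2$. We obtain invariant cocycles of degree $-2$ and weight $2$. Their values at $(\xi x,\eta y)$ are $-\sum_i[\xi,e_i][\eta,e^i]$ and $\xi\eta$.

By Theorem \ref{thm:coh}(1) and (2), the group $H^3(\ft,V_{\le1})^G_{-2,2}$ vanishes. So both cocycles lift to cocycles with values in $V_{\le2}$. Their images in $C^2(V)$ have $(\alpha,\beta)=(-1,0)$ and $(0,1)$.
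\end{proof}

The next lemma is a step-by-step form of the PBW theorem for non-linear Lie conformal algebras \cite{DK1}. We give a direct proof.

\begin{lem}\label{lem:extend}
Let $B$ be a quantization modulo $\hbar^n$, where $n\ge1$.
\begin{enumerate}
\item If $\mathcal H^3(V)_{-2n,n+1}=0$, then $B$ extends to a quantization modulo $\hbar^{n+1}$.
\item Two extensions of $B$ differ by a class in $\mathcal H^2(V)_{-2n,n+1}$. If this class is zero, they are isomorphic by a map inducing the identity on $B$.
\item For $n=1$, every class in $\mathcal H^2(V)_{-2,2}$ is the difference between some extension and the trivial one.
\end{enumerate}
\end{lem}

\begin{proof}
All choices below are homogeneous and $G$-equivariant.

\emph{Step 1.} Lift $\T\to V$ to a $\C[\partial]$-linear map $\sigma:\T\to B$ with $\sigma(F_1)=\ell\vac$. Since $\bar\T$ is free, we can choose a skew-symmetric sesquilinear map $c:\bar\T\ot\bar\T\to B[\lambda]$ such that
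\[
[\sigma u\,{}_\lambda\,\sigma v]=\sigma[u\,{}_\lambda\, v]+\hbar\,c_\lambda(u,v).
\]
Let $\varepsilon B$ be a copy of $B$, where the symbol $\varepsilon$ has the degree and weight of $\hbar$. Put $\tilde\T=\T\oplus\varepsilon B$, and define $\pi:\tilde\T\to B$ by $\pi(u+\varepsilon b)=\sigma u+\hbar b$. Give $\tilde\T$ the skew-symmetric $\lambda$-bracket determined by
\[
[u\,{}_\lambda\, v]^\sim=[u\,{}_\lambda\, v]+\varepsilon c_\lambda(u,v),\qquad
[\tilde u\,{}_\lambda\,\varepsilon b]^\sim=\varepsilon[\pi\tilde u\,{}_\lambda\, b]
\]
for $u,v\in\T$, $\tilde u\in\tilde\T$ and $b\in B$.

Both $\pi$ and the projection to $\T$ preserve brackets. So the Jacobiator of $\tilde\T$ takes values in $\varepsilon\hbar^{n-1}B\cong V$, and it vanishes if one argument lies in $\varepsilon B$. It is therefore a cochain $O\in C^3(V)_{-2n,n+1}$.

Every skew-symmetric $\lambda$-bracket $m$ satisfies $[m,[m,m]]=0$ in the graded Lie algebra of poly-$\lambda$-brackets \cite{DK3}. In our case this says that $O$ is a cocycle. Replacing $c$ by $c+\hbar^{n-1}c'$ changes $O$ by the coboundary of $c'$, up to sign. So if the class of $O$ vanishes, we can choose $c$ such that $\tilde\T$ is a Lie conformal algebra. For $n=1$ we can take any cocycle as $c$.

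\emph{Step 2.} Assume that $\tilde\T$ is a Lie conformal algebra, and let $\tilde\ft$ be its Lie algebra of modes. It acts on $\varepsilon B\cong B$ through $\pi$. Let $\fp\subset\tilde\ft$ be spanned by the non-negative modes, by $\mathbf k$, and by all modes of $\varepsilon B$.

Extend the action of $\fp$ on $\varepsilon B$ to $B^+=\C\vac\oplus\varepsilon B$ as follows. The non-negative modes kill $\vac$, and
\[
\mathbf k\vac=\ell\vac,\qquad (\varepsilon b)_{(j)}\vac=\varepsilon(b_{(j)}\vac)\quad(j\in\Z).
\]
The commutator formula in $B$ shows that this is a $\fp$-module. Inducing to $\tilde\ft$, we get an exact sequence
\[
0\to\Ind\varepsilon B\to\Ind B^+\to V\to0 .
\]
Push it out along the action map $\Ind\varepsilon B\to\varepsilon B$. The result is an extension of $\tilde\ft$-modules
\[
0\to\varepsilon B\to B'\to V\to0,
\]
with a compatible action of $\partial$.

The module $B'$ is generated by $\vac$, which is killed by $\partial$ and by the non-negative modes. So $B'$ is the quotient of the enveloping vertex algebra of $\tilde\T$ by a $\partial$-stable submodule. Hence it is a vertex algebra. The rules $\vac\mapsto\vac$ and $\varepsilon b\mapsto\hbar b$ define a surjective homomorphism $\rho:B'\to B$.

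Let $\hbar$ act on $B'$ as the central mode $(\varepsilon\vac)_{(-1)}$. Then $\hbar=\varepsilon\rho$, since both sides are module maps and they agree on $\vac$. It follows that $B'/\hbar B'=V$, that $\hbar^{n+1}B'=0$, and that
\[
\hbar^n:B'/\hbar B'\to\hbar^nB'=\varepsilon\hbar^{n-1}B
\]
is bijective. Thus $B'$ is free over $\C[\hbar]/(\hbar^{n+1})$, and $\rho$ identifies $B'/\hbar^nB'$ with $B$. This proves (1) and (3).

\emph{Step 3.} Let $B''$ be any extension of $B$. Lift $\sigma$ to $B''$ and identify $\hbar B''$ with $\varepsilon B$. This determines a map $c$ for which $\tilde\T$ is a Lie conformal algebra mapping to $B''$. The induced map $B'\to B''$ is the identity on $\varepsilon B$ and on $V$, so it is an isomorphism.

For two extensions, the maps $c$ differ by $\hbar^{n-1}$ times a cocycle. Changing the lift of $\sigma$ alters this cocycle by an arbitrary coboundary. This proves (2).
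\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}(1).}
By Lemmas \ref{lem:lca}(2) and \ref{lem:extend}, quantizations modulo $\hbar^2$ are classified by the pair $(\alpha,\beta)$ in \eqref{eq:symbol}.

This pair is the type. Indeed, \eqref{eq:ope} has degree $2$, so it can be checked modulo $\hbar^2$. For given lifts, its two sides differ by $\hbar$ times a linear combination of $(\xi,\eta)\sum_i\no{J_{e_i}J_{e^i}}$ and $\partial J_{[\xi,\eta]}$. These terms can be absorbed in the lifts of $E_{y\,dx}$ and $J_{[\xi,\eta]xy}$.

For $n\ge2$ we have $-2n\le-4$. So by Lemmas \ref{lem:lca}(1) and \ref{lem:extend}, every quantization modulo $\hbar^n$ extends to one modulo $\hbar^{n+1}$, uniquely up to an isomorphism that induces the identity modulo $\hbar^n$. The part of degree less than $2n$ does not change after the $n$-th step. Hence the graded inverse limit is a quantization of $V$, and it is determined up to isomorphism by its type. \qed

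\section{The quartic condition}

In this section $\g$ is again any simple Lie algebra of rank at least $2$.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:main}(2).}
Suppose that a quantization modulo $\hbar^2$ has type $(\alpha,\beta)$. For $h\in\h$ put $u=J_{hx}$, $v=J_{hy}$ and $e=J_h$.

Products of total degree at most $1$ are not deformed. So \eqref{eq:lca} gives
\[
e_{(0)}u=0,\qquad e_{(1)}u=(h,h)F_x,\qquad e_{(1)}v=(h,h)F_y .
\]
By the commutator formula,
\begin{equation}\label{eq:jac}
e_{(1)}(u_{(0)}v)=(h,h)\big((F_x)_{(0)}v+u_{(0)}F_y\big).
\end{equation}

The three elements $(F_x)_{(0)}J_{\xi y}$, $(J_{\xi x})_{(0)}F_y$ and $(J_\xi)_{(1)}E_{y\,dx}$ vanish modulo $\hbar$. They have degree $2$ and weight $0$, so they lie in $\hbar V_{0,1}\cong\hbar\g$. By equivariance they equal $\hbar\gamma_1J_\xi$, $\hbar\gamma_2J_\xi$ and $\hbar\gamma_3J_\xi$, for constants $\gamma_1,\gamma_2,\gamma_3$.

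For a root $\mu$, define $h_\mu\in\h$ by $(h_\mu,\cdot)=\mu$. In the affine vertex algebra we have
\[
e_{(1)}\sum_i\no{J_{[h,e_i]}J_{[h,e^i]}}=-\sum_\mu\mu(h)^3J_{h_\mu},\qquad
e_{(1)}\no{J_hJ_h}=2\ell(h,h)J_h .
\]
Substitute \eqref{eq:ope} in \eqref{eq:jac} and pair the result with $h$. We obtain
\begin{equation}\label{eq:quartic}
\alpha\sum_\mu\mu(h)^4=(\gamma_3-\gamma_1-\gamma_2+2\ell\beta)\,(h,h)^2 .
\end{equation}

If $\g$ is not in \eqref{eq:series}, then it is classical. Let $P_m$ denote the $m$-th power sum of the standard coordinates on $\h$. Then
\[
\sum_\mu\mu(h)^4=
\begin{cases}
2nP_4+6P_2^2,&\g=\mathfrak{sl}_n,\\
2(n-8)P_4+12P_2^2,&\g=\mathfrak{so}_n,\\
4(n+4)P_4+12P_2^2,&\g=\mathfrak{sp}_{2n}.
\end{cases}
\]
In rank at least $2$ this is a multiple of $P_2^2$ only for $\mathfrak{sl}_3$ and $\mathfrak{so}_8$ (cf.\ \cite{Ok}). Hence $\alpha=0$. \qed

\begin{rem}
Let $\g$ be in \eqref{eq:series}, and take $\alpha\ne0$ and $\beta=0$. By \eqref{eq:quartic}, the constants $\gamma_i$ are not all zero. So the central fields of $V$ do not all remain central in $V_\hbar$, and the quantization of the currents cannot be separated from the central extension.
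\end{rem}

\begin{rem}
Two cases are left open. The type $A_1$ of \cite{CJKT1} satisfies the quartic condition, but Lemma \ref{lem:inv} fails for it, so our proof does not apply. Also, the vanishing in Lemma \ref{lem:lca}(1) rests on the positive grading of $\C[x,y]$. We do not prove the analogue of Theorem \ref{thm:main} for $\C[x^{\pm1},y^{\pm1}]$.
\end{rem}

\begin{thebibliography}{CJKT2}

\bibitem[BKV]{BKV} B. Bakalov, V. Kac and A. Voronov, Cohomology of conformal algebras, Comm. Math. Phys. 200 (1999), 561--598.

\bibitem[BMPR]{BMPR} C. Beem, C. Meneghelli, W. Peelaers and L. Rastelli, VOAs and rank-two instanton SCFTs, Comm. Math. Phys. 377 (2020), 2553--2578.

\bibitem[BBS]{BBS} S. Berman, Y. Billig and J. Szmigielski, Vertex operator algebras and the representation theory of toroidal algebras, Contemp. Math. 297 (2002), 1--26.

\bibitem[BDMN]{BDMN} B. Boe, C. Drupieski, T. Macedo and D. Nakano, Extensions for generalized current algebras, arXiv:1511.00024.

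\bibitem[BG]{BG} A. Braverman and D. Gaitsgory, Poincar\'e--Birkhoff--Witt theorem for quadratic algebras of Koszul type, J. Algebra 181 (1996), 315--328.

\bibitem[CJKT1]{CJKT1} F. Chen, N. Jing, F. Kong and S. Tan, On quantum toroidal algebra of type $A_1$, arXiv preprint, June 2020.

\bibitem[CJKT2]{CJKT2} F. Chen, N. Jing, F. Kong and S. Tan, Twisted quantum affinizations and quantization of extended affine Lie algebras, arXiv:2006.14783.

\bibitem[Co]{Co} K. Costello, Quantizing local holomorphic field theories on twistor space, arXiv:2111.08879.

\bibitem[CL]{CL} K. Costello and S. Li, Anomaly cancellation in the topological string, arXiv:1905.09269.

\bibitem[CP]{CP} K. Costello and N. Paquette, On the associativity of one-loop corrections to the celestial OPE, arXiv:2204.05301.

\bibitem[De]{De} P. Deligne, La s\'erie exceptionnelle de groupes de Lie, C. R. Acad. Sci. Paris S\'er. I Math. 322 (1996), 321--326.

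\bibitem[DK1]{DK1} A. De Sole and V. Kac, Freely generated vertex algebras and non-linear Lie conformal algebras, Comm. Math. Phys. 254 (2005), 659--694.

\bibitem[DK2]{DK2} A. De Sole and V. Kac, Lie conformal algebra cohomology and the variational complex, Comm. Math. Phys. 292 (2009), 667--719.

\bibitem[DK3]{DK3} A. De Sole and V. Kac, The variational Poisson cohomology, Jpn. J. Math. 8 (2013), 1--145.

\bibitem[FP]{FP} V. Fern\'andez and N. Paquette, Associativity is enough: an all-orders 2d chiral algebra for 4d form factors, arXiv:2412.17168.

\bibitem[GJXZ]{GJXZ} Y. Gao, N. Jing, L. Xia and H. Zhang, Quantum $N$-toroidal algebras and extended quantized GIM algebras of $N$-fold affinization, arXiv:1907.06301.

\bibitem[GKV]{GKV} V. Ginzburg, M. Kapranov and E. Vasserot, Langlands reciprocity for algebraic surfaces, Math. Res. Lett. 2 (1995), 147--160.

\bibitem[GY]{GY} N. Guay and Y. Yang, On deformed double current algebras for simple Lie algebras, Math. Res. Lett. 24 (2017), 1307--1384.

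\bibitem[Kac]{Kac} V. Kac, Vertex algebras for beginners, 2nd ed., Amer. Math. Soc., 1998.

\bibitem[Kas]{Kas} C. Kassel, K\"ahler differentials and coverings of complex simple Lie algebras extended over a commutative algebra, J. Pure Appl. Algebra 34 (1984), 265--275.

\bibitem[LV]{LV} J.-L. Loday and B. Vallette, Algebraic operads, Springer, 2012.

\bibitem[MRY]{MRY} R. Moody, S. E. Rao and T. Yokonuma, Toroidal Lie algebras and vertex representations, Geom. Dedicata 35 (1990), 283--307.

\bibitem[Ok]{Ok} S. Okubo, Quartic trace identity for exceptional Lie algebras, J. Math. Phys. 20 (1979), 586--593.

\bibitem[Qu]{Qu} D. Quillen, On the (co-)homology of commutative rings, Proc. Sympos. Pure Math. 17 (1970), 65--87.

\bibitem[Zu]{Zu} P. Zusmanovich, Low-dimensional cohomology of current Lie algebras and analogs of the Riemann tensor for loop manifolds, arXiv:math/0302334.

\end{thebibliography}

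\end{document}
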